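\documentclass[a4paper,11pt]{article}
\usepackage{amsfonts, amsmath, amssymb, latexsym}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\demo}{{\it Proof. }}
\def\qed{\hfill$\Box$\par\medskip}
\newcommand{\B}{\mathcal{B}}

\title{\Large A short proof of the uniform conjugator theorem\\ for torsion-free hyperbolic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Bogopolski and Ventura proved that two $n$-tuples in a torsion-free hyperbolic group have a uniform conjugator as soon
as every word of length up to a computable constant takes conjugate values on them. We give a short proof of this
theorem, including the computability of the constant. It uses only thin polygons, the pigeonhole principle, and the
fact that centralizers of nontrivial elements are cyclic. The constant is explicit, and positive words suffice.
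\end{abstract}

\section{Introduction}

We write $g\sim h$ when $g$ and $h$ are conjugate elements of a group $G$. An endomorphism $\varphi$ of $G$ is
\emph{pointwise inner} if $\varphi(g)\sim g$ for all $g\in G$. Whether such a map must be inner depends on the group.
Grossman~\cite{Gr} showed that pointwise inner automorphisms of free groups are inner, and used this to prove that their
outer automorphism groups are residually finite. For torsion-free hyperbolic groups, O.~Bogopolski and E.~Ventura
obtained an effective statement.

\begin{thm}[{\cite[Theorem 1.1]{BV}}]\label{endo}
Suppose that the torsion-free group $H$ is $\delta$-hyperbolic with respect to a finite generating set $S$. One can
compute from $\delta$ and $\sharp S$ a number $\mathcal C$ such that an endomorphism $\varphi$ of $H$ is inner whenever
$\varphi(g)\sim g$ for all $g$ with $|g|\leqslant \mathcal C$.
\end{thm}

This is the special case, for the tuples $S$ and $\varphi(S)$, of their main theorem. Our purpose is to give that
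theorem a short proof.

\begin{thm}[{\cite[Theorem 1.2]{BV}}]\label{main}
There is a computable function $L=L(\delta,\sharp S,r)$ with the following property. Let $H$, $S$, $\delta$ be as above,
and let $a_1,\ldots,a_n,a_{1*},\ldots,a_{n*}\in H$, where $|a_i|\leqslant r$ for all $i$. The following are equivalent:
\begin{itemize}
\item[(a)] some $z\in H$ satisfies $a_{i*}=z^{-1}a_iz$ for all $i$;
\item[(b)] $W(a_{1*},\ldots,a_{n*})\sim W(a_1,\ldots,a_n)$ for every word $W$ of length at most $L$.
\end{itemize}
\end{thm}

Taking $r=\sum_i|a_i|$ gives the formulation in~\cite{BV}. Note that no bound on the lengths $|a_{i*}|$ is assumed.

The proof in~\cite{BV} uses the stability of quasi-geodesics, estimates on norms and axes, free subgroups generated by
large powers, root-free elements, and an analysis of several equations in free groups. A.~Minasyan and
D.~Osin~\cite{MO} independently proved a variant for relatively hyperbolic groups, without a computable bound.
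Y.~Antol\'{\i}n, A.~Minasyan and A.~Sisto~\cite{AMS} extended their work to acylindrically hyperbolic groups, using the
theory of hyperbolically embedded subgroups.

The proof below needs none of these tools. We arrange that $a_{1*}=a_1$ and work throughout with the single subgroup
$C=C_H(a_1)$. A relation of the form $c_1x_1c_2x_2c_3x_3c_4x_4=1$, with the $c_i$ in $C$, the $x_i$ short and $c_1$
long, forces one of three specific subwords into $C$ (Lemma~\ref{octagon}). We apply this fact to two relations. The
first shows that each $a_j$ is conjugated to $a_{j*}$ by an element of $C$. The second shows that one element of $C$
works for all $j$.

Several ingredients come from earlier work. Treating pairs first, and testing a pair by words with one large power, are
ideas of~\cite{BV}. Lemmas~\ref{perm} and~\ref{qc} are standard: see~\cite[Chapter III.$\Gamma$, \S\S2--3]{BrH}, and
\cite{AS,BRS} for the former. We prove them in order to have explicit constants. Lemma~\ref{octagon} is an elementary
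instance of the principle that isolated components of a polygon are short~\cite{O}, which also underlies \cite{MO}
and~\cite{AMS}. Lemma~\ref{short} is a coarse form of Serre's lemma on elliptic isometries of trees; compare~\cite{BF}.
What is new is the short route from these facts to the theorem.

The paper is organized as follows. Section~2 contains the preliminaries. We prove Theorem~\ref{main} for two words in
Section~3 and for any number of words in Section~4. Section~5 recalls the application to Whitehead's problem.

\section{Hyperbolic preliminaries}

From now on $H$, $S$ and $\delta$ are as in Theorem~\ref{endo}. Enlarging $\delta$, we assume that it is a positive
integer. The letter $r$ also denotes a positive integer. All constants below are given by formulas in $\delta$,
$\sharp S$ and $r$, and are nondecreasing in $r$. We display only their dependence on $r$.

\subsection{Polygons and centralizers}

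The word metric is $d(g,h)=|g^{-1}h|$, so that $d(p,gp)=|p^{-1}gp|$. We write $[g,h]$ for a geodesic from $g$ to $h$ in
the Cayley graph, regarded as a set of vertices. The ball $\B(r)=\{g\in H : |g|\leqslant r\}$ has at most
$\beta(r)=(2\sharp S+1)^r$ elements. Since $H$ is torsion-free, it follows that
\begin{equation}\label{long}
\text{if $a\neq 1$, then $|a^k|>r$ for some $k$ with $1\leqslant k\leqslant\beta(r)$.}
\end{equation}

Each side of a geodesic triangle lies within $\delta$ of the union of the other two. Cutting along diagonals, we see
that each side of a geodesic $N$-gon lies within $(N-2)\delta$ of the union of the others. The case $N=3$ gives:
\begin{equation}\label{tail}
\text{every vertex of $[1,gu]$ lies within $\delta+|u|$ of $[1,g]$.}
\end{equation}

We quote just one result: an element of infinite order in a hyperbolic group generates a subgroup of finite index in its
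centralizer \cite[Chapter III.$\Gamma$, Corollary 3.10]{BrH}. It has the following well-known consequence.

\begin{prop}\label{mal}
If $1\neq a\in H$, then $C=C_H(a)$ is infinite cyclic, and $C\cap gCg^{-1}=1$ for every $g\notin C$.
\end{prop}

\demo A torsion-free virtually cyclic group is cyclic, which gives the first claim. It follows that $C_H(c)=C$ for
$1\neq c\in C$, because $C_H(c)$ is abelian and contains $C$. If such a $c$ also lies in $gCg^{-1}$, then
$C=C_H(c)=gCg^{-1}$. So $g$ normalizes $C\cong\mathbb Z$, and therefore $g^2\in C$. Hence either $g=1$ or
$g\in C_H(g^2)=C$. \qed

\subsection{Conjugators}

Up to cyclic permutation, conjugate geodesic words have a short conjugator. Put $\kappa=\beta(8\delta)+8\delta+1$.

\begin{lem}\label{perm}
Let $g\sim h$, and fix geodesics $[1,g]$ and $[1,h]$. There are $p\in[1,g]$, $q\in[1,h]$ and $x\in\B(\kappa)$ such that
$z=pxq^{-1}$ satisfies $z^{-1}gz=h$. Moreover,
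$$
|z|\leqslant |g|+|h|+\kappa \qquad\text{and}\qquad d(p,gp)\leqslant |h|+2\kappa .
$$
\end{lem}

\demo Choose $z$ with $z^{-1}gz=h$, and vertices $p\in[1,g]$ and $p'\in z[1,h]$, so that $\ell=d(p,p')$ is as small as
possible. We show that $\ell\leqslant\kappa$.

Every $g^iz$ also conjugates $g$ to $h$. So the $g$-invariant sets $\Lambda=\bigcup_{i\in\mathbb Z} g^i[1,g]$ and
$\Lambda'=\bigcup_{i\in\mathbb Z} g^iz[1,h]$ are at distance exactly $\ell$. Consequently each $y\in[p,p']$ has
$d(y,\Lambda)=d(y,p)$ and $d(y,\Lambda')=d(y,p')$.

Consider the geodesic hexagon with vertices $p,\,g,\,gp,\,gp',\,gz,\,p'$. Two of its sides are $[p,p']$ and $g[p,p']$.
Since $gz=zh$, the other four can be taken inside $\Lambda\cup\Lambda'$. Thus a vertex $y\in[p,p']$ at distance more
than $4\delta$ from both $p$ and $p'$ lies within $4\delta$ of $gy'$, for some $y'\in[p,p']$. Then
$d(y,y')=|d(y,\Lambda)-d(gy',\Lambda)|\leqslant4\delta$, and so $y^{-1}gy\in\B(8\delta)$.

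If $\ell>\kappa$, there are more than $\beta(8\delta)$ such vertices. Two of them, say $y_1$ and $y_2$ with $y_1$ closer
to $p$, satisfy $y_1^{-1}gy_1=y_2^{-1}gy_2$. The element $f=y_1y_2^{-1}$ then commutes with $g$, so $fz$ conjugates $g$
to $h$. But $fp'\in fz[1,h]$ and $d(p,fp')\leqslant d(p,y_1)+d(y_2,p')<\ell$, a contradiction.

Now put $x=p^{-1}p'$ and $q=z^{-1}p'$. The bound on $|z|$ is immediate. The other bound follows from
$p^{-1}gp=x(q^{-1}hq)x^{-1}$ and $|q^{-1}hq|\leqslant|q^{-1}h|+|q|=|h|$. \qed

\subsection{Cosets of a centralizer}

In the next two lemmas, $1\neq a\in\B(r)$ and $C=C_H(a)$. Put
$$
\sigma(r)=2r+4\delta+\kappa,\qquad D(r)=3\,\beta\big(6\delta+\sigma(r)\big)^2 .
$$

\begin{lem}\label{qc}
{\rm (i)} Every $p\in H$ satisfies $d(p,C)\leqslant d(p,ap)+r+\kappa$.

{\rm (ii)} A geodesic with both endpoints in a coset $gC$ lies within $\sigma(r)$ of $gC$.
\end{lem}

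\demo (i) By Lemma~\ref{perm}, $p^{-1}ap=z^{-1}az$ for some $z$ with $|z|\leqslant r+d(p,ap)+\kappa$. Then
$pz^{-1}\in C$.

(ii) After a translation the geodesic is $[1,c]$, with $c\in C$. Let $p\in[1,c]$, and consider a quadrilateral with
sides $[1,c]$, $[c,ca]$, $a[1,c]$ and $[1,a]$. If $p$ is within $2\delta$ of $[1,a]$ or $[c,ca]$, then
$d(p,C)\leqslant2\delta+r$. Otherwise $d(p,ap')\leqslant2\delta$ for some $p'\in[1,c]$. In that case
$d(p,p')=|d(1,p)-d(a,ap')|\leqslant r+2\delta$. Hence $d(p,ap)\leqslant r+4\delta$, and (i) applies. \qed

\begin{lem}\label{octagon}
Suppose that
$$
c_1x_1\,c_2x_2\,c_3x_3\,c_4x_4=1,
$$
where $c_i\in C$, $x_i\in\B(r)$ and $|c_1|\geqslant D(r)$. Then one of $x_1$, $x_1c_2x_2$, $x_4$ belongs to $C$.
\end{lem}

\demo Read the relation as a geodesic octagon starting at $1$. The side $c_1$ has its endpoints in $C$. For $j=2,3,4$,
the side $c_j$ has its endpoints in $g_jC$, where
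$$
g_2=c_1x_1,\qquad g_3=c_1x_1c_2x_2,\qquad g_4=x_4^{-1}.
$$
Each side $x_i$ has an endpoint in one of these three cosets. By Lemma~\ref{qc}(ii), every vertex $p$ of $[1,c_1]$
therefore lies within $\rho=6\delta+\sigma(r)$ both of $C$ and of some $g_jC$. That is,
$$
p\in Cy\cap g_jCy' \qquad\text{for some } j\in\{2,3,4\}\text{ and } y,y'\in\B(\rho).
$$
There are more than $3\beta(\rho)^2$ such vertices, so two of them, $p_1\neq p_2$, share the same triple $(j,y,y')$.
Then $1\neq p_1p_2^{-1}\in C\cap g_jCg_j^{-1}$, and $g_j\in C$ by Proposition~\ref{mal}. \qed

\section{The theorem for two words}

We compare a pair $(a,u)$ with a pair $(a,u_*)$. The first step is to make $u_*$ short. Put $s=4r+2\kappa+2\delta$ and
$R=15s$.

\begin{lem}\label{short}
Let $a,u\in\B(r)$ with $a\neq1$. If $u_*\sim u$ and $au_*\sim au$, then $|c^{-1}u_*c|\leqslant R$ for some
$c\in C_H(a)$.
\end{lem}

\demo Write $g=u_*$ and fix $[1,g]$. Lemma~\ref{perm}, applied to $g\sim u$, gives $p\in[1,g]$ with
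$d(p,gp)\leqslant s$. Applied to $ga\sim au$, it gives a vertex of $[1,ga]$ which $ga$ moves by at most $2r+2\kappa$.
By~(\ref{tail}), there is then $q\in[1,g]$ with $d(q,gaq)\leqslant s$.

Both $p$ and $q$ are near the midpoint of $[1,g]$. Indeed, $|p|=d(g,gp)$ differs from $d(g,p)=|g|-|p|$ by at most $s$.
Similarly, $|q|=d(ga,gaq)$ differs from $d(g,q)=|g|-|q|$ by at most $r+s\leqslant2s$. Hence $d(p,q)\leqslant2s$, so
$d(p,gap)\leqslant5s$ and
$$
d(p,ap)=d(gp,gap)\leqslant 6s .
$$
By Lemma~\ref{qc}(i), some $c\in C_H(a)$ has $d(p,c)\leqslant7s$. Thus $|c^{-1}gc|=d(c,gc)\leqslant15s$. \qed

With $R$ as above, put
$$
R'=\kappa+2\big(\delta+R+\sigma(r)\big),\qquad K(r)=\beta\big(2D(R')\big).
$$

\begin{prop}\label{pair}
Let $a,u\in\B(r)$ with $a\neq1$, and let $u_*\in H$. If $a^ku_*\sim a^ku$ for $k=0,1,\ldots,K(r)$, then
$u_*=t^{-1}ut$ for some $t\in C=C_H(a)$.
\end{prop}

\demo Conjugating $u_*$ by an element of $C$ changes neither the hypothesis nor the conclusion. So by
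Lemma~\ref{short} we may assume $|u|,|u_*|\leqslant R$. From here on we use only this bound, so $u$ and $u_*$ play
symmetric roles. If both lie in $C$, then $u\sim u_*$ and Proposition~\ref{mal} give $u=u_*$. We may therefore assume
$u\notin C$.

Using~(\ref{long}), choose $k\leqslant K(r)$ with $|a^k|>2D(R')$, and put $g=a^ku$ and $g_*=a^ku_*$. It suffices to
find $t\in C$ with $t^{-1}gt=g_*$, since $a^k$ can then be cancelled.

By~(\ref{tail}) and Lemma~\ref{qc}(ii), both $[1,g]$ and $[1,g_*]$ lie within $\delta+R+\sigma(r)$ of $C$. So
Lemma~\ref{perm} provides a conjugator from $g$ to $g_*$ of the form
$$
z=c\,y\,e,\qquad c,e\in C,\quad |y|\leqslant R'.
$$
The equation $gz=zg_*$ can be rewritten as
$$
(c^{-1}a^k)\;u\;(c)\;y\;(e)\;u_*^{-1}\;(a^{-k}e^{-1})\;y^{-1}=1 .
$$
The factors in parentheses lie in $C$, and the others lie in $\B(R')$. One of $c^{-1}a^k$ and $c$ is longer than
$D(R')$, because their product is $a^k$. Apply Lemma~\ref{octagon}, with $R'$ in place of $r$, reading the relation
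cyclically from that factor. In the first case one of $u$, $ucy$, $y^{-1}$ lies in $C$. In the second case one of $y$,
$yeu_*^{-1}$, $u$ does. Since $u\notin C$, one of the three elements
$$
z=c\,y\,e,\qquad gz=a^k(ucy)\,e,\qquad zg_*^{-1}=c\,(yeu_*^{-1})\,a^{-k}
$$
belongs to $C$. Each of them conjugates $g$ to $g_*$. \qed

\section{The theorem for several words}

{\it Proof of Theorem~\ref{main}.} Clearly (a) implies (b). For the converse, put
$$
M=\beta\big(D(r)\big),\qquad L=K\big((M+2)r\big)+M+2,
$$
and assume (b). If all the $a_i$ are trivial, so are all the $a_{i*}$. Otherwise, renumber so that $a=a_1\neq1$, and let
$C=C_H(a)$. Conjugating the whole starred tuple by one element affects neither (a) nor (b), so we may assume
$a_{1*}=a$.

By Proposition~\ref{pair}, each $a_{j*}$ is a conjugate of $a_j$ by an element of $C$. In particular, $a_{j*}=a_j$
whenever $a_j\in C$. If all the $a_j$ lie in $C$, we are done. If not, renumber so that $u=a_2\notin C$. Conjugating the
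starred tuple by a suitable element of $C$, we may also assume $a_{2*}=u$.

Let $v=a_j\notin C$ with $j\geqslant3$, and write $a_{j*}=t^{-1}vt$ with $t\in C$. It remains to show that $t=1$.
Using~(\ref{long}), choose $m\leqslant M$ with $|a^m|>D(r)$, and put
$$
w=ua^mv,\qquad w_*=ua^m\,t^{-1}vt .
$$
Then $|w|\leqslant(M+2)r$. Condition (b) for the words $X_1^kX_2X_1^mX_j$ says that $a^kw_*\sim a^kw$ for
$0\leqslant k\leqslant K((M+2)r)$. By Proposition~\ref{pair}, $w_*=z^{-1}wz$ for some $z\in C$. This equation can be
rewritten as
\begin{equation}\label{last}
(a^m)\;v\;(zt^{-1})\;v^{-1}\;(ta^{-m})\;u^{-1}\;(z^{-1})\;u=1 .
\end{equation}
Here the factors in parentheses lie in $C$, and the others lie in $\B(r)$. By Lemma~\ref{octagon}, one of $v$,
$v(zt^{-1})v^{-1}$, $u$ belongs to $C$. As $u,v\notin C$, it is the second one, and Proposition~\ref{mal} gives $z=t$.
Now~(\ref{last}) reduces to $t=u^{-1}tu$. Since $u\notin C$, Proposition~\ref{mal} gives $t=1$. \qed

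The proof of Proposition~\ref{pair} uses only three exponents: $0$, $1$, and one value of $k$ chosen from $a$ and $r$.
So it is enough to check (b) on fewer than $6n$ positive words, which depend on $a_1,\ldots,a_n$ but not on
$a_{1*},\ldots,a_{n*}$.

\medskip

{\it Proof of Theorem~\ref{endo}.} Let $S=\{a_1,\ldots,a_n\}$, $a_{i*}=\varphi(a_i)$ and
$\mathcal C=L(\delta,\sharp S,1)$. The hypothesis on $\varphi$ gives (b), and (a) says that $\varphi$ is inner. \qed

\section{The mixed Whitehead problem}

For completeness, we recall how \cite{BV} applies the theorem. Given two finite lists in $H$, the \emph{Whitehead
problem} asks whether some automorphism takes each entry of the first list to a conjugate of the corresponding entry of
the second. In the \emph{mixed} problem the lists are divided into blocks, and a single conjugator must serve for each
block.

\begin{thm}[{\cite[Section 6]{BV}}]
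In a torsion-free hyperbolic group, the mixed Whitehead problem reduces algorithmically to the Whitehead problem.
\end{thm}

\demo Let $\bar u_i$ and $\bar v_i$ be the blocks of the two lists, and let $r$ bound the lengths of the entries of all
the $\bar v_i$. By Theorem~\ref{main}, an automorphism $\varphi$ solves the mixed problem exactly when
$\varphi(W(\bar u_i))\sim W(\bar v_i)$ for all $i$ and all words $W$ of length at most $L(\delta,\sharp S,r)$. This is
an instance of the Whitehead problem. \qed

\begin{thebibliography}{99}

\bibitem{AMS} Y.~Antol\'{\i}n, A.~Minasyan, A.~Sisto, \emph{Commensurating endomorphisms of acylindrically hyperbolic
groups and applications}, Groups Geom. Dyn. {\bf 10} (2016), 1149--1210.

\bibitem{AS} Y.~Antol\'{\i}n, A.~Sale, \emph{Permute and conjugate: the conjugacy problem in relatively hyperbolic
groups}, arXiv:1505.04175.

\bibitem{BV} O.~Bogopolski, E.~Ventura, \emph{On uniform conjugators in torsion-free hyperbolic groups},
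arXiv:0903.2306. Published as \emph{On endomorphisms of torsion-free hyperbolic groups}, Internat. J. Algebra Comput.
{\bf 21} (2011), 1415--1446. Our references follow the numbering of the preprint.

\bibitem{BF} E.~Breuillard, K.~Fujiwara, \emph{On the joint spectral radius for isometries of non-positively curved
spaces and uniform growth}, arXiv:1804.00748.

\bibitem{BrH} M.~R.~Bridson, A.~Haefliger, \emph{Metric spaces of non-positive curvature}, Grundlehren Math. Wiss. 319,
Springer, 1999.

\bibitem{BRS} M.~R.~Bridson, T.~R.~Riley, A.~W.~Sale, \emph{Conjugator length in finitely presented groups},
arXiv:2607.20401.

\bibitem{Gr} E.~K.~Grossman, \emph{On the residual finiteness of certain mapping class groups}, J. London Math. Soc. (2)
{\bf 9} (1974), 160--164.

\bibitem{MO} A.~Minasyan, D.~Osin, \emph{Normal automorphisms of relatively hyperbolic groups}, Trans. Amer. Math. Soc.
{\bf 362} (2010), 6079--6103.

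\bibitem{O} D.~V.~Osin, \emph{Relatively hyperbolic groups: intrinsic geometry, algebraic properties, and algorithmic
problems}, Mem. Amer. Math. Soc. {\bf 179} (2006), no.~843.

\end{thebibliography}

\end{document}
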